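# A short proof of the rank-two Nahm classification up to finitely many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without computer calculation, that all but finitely many modular Nahm sums of rank two belong to the three known theta families. The main tool is a congruence modulo $p$ for the coefficient of order $p-2$ in the radial expansion. We also show that rank-two Nahm points have absolutely bounded height. Our result is weaker than Hakimoglu-Brown's computer-assisted classification, because we do not identify the exceptions.

## 1. Introduction

Let $A$ be a rational symmetric positive-definite $2\times2$ matrix, $B\in\mathbb Q^2$ and $c\in\mathbb Q$. Put
$$f_{A,B,c}(q)=\sum_{n\in\mathbb Z_{\ge0}^2}\frac{q^{\frac12 n\cdot An+B\cdot n+c}}{(q)_{n_1}(q)_{n_2}},\qquad q=e^{2\pi i\tau}.$$
The triple $(A,B,c)$ is *modular* if this is a modular function for a finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$, meromorphic at the cusps. A finite-order multiplier is allowed.

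The *Nahm point* of $A$ is the unique $x\in(0,1)^2$ with $1-x_i=x_1^{A_{i1}}x_2^{A_{i2}}$ for $i=1,2$ [VZ, Lemma 2.1]. It is a nondegenerate solution of these equations, so it is algebraic.

For rational $a>1/2$, the matrix $A=\begin{pmatrix}a&1-a\\1-a&a\end{pmatrix}$ has Nahm point $(\frac12,\frac12)$ and carries three families:
$$(B,c)=\Big((b,-b),\ \tfrac{b^2}{2a}-\tfrac1{24}\Big),\quad \Big((-\tfrac12,-\tfrac12),\ \tfrac1{8a}-\tfrac1{24}\Big),\quad \Big((\tfrac a2,1-\tfrac a2),\ \tfrac a8-\tfrac1{24}\Big),\tag{1}$$
where $b\in\mathbb Q$. Each sum is a unary theta series divided by Dedekind's eta function, and so is modular [Z], [VZ, Table 2].

### Known results

Terhoeven and Zagier settled rank one; see [Z]. Zagier [Z] and Vlasenko–Zwegers [VZ] found the rank-two examples. Wang [W] and Cao–Rosengren–Wang [CRW] completed the proofs of their modularity.

Hakimoglu-Brown bounded the degree of the Nahm point of a modular triple by 24 in [H1] and by 4 in [H2]. The main theorem of [H2] says that, up to exchange of coordinates, the modular triples are exactly those in (1), the products of two modular rank-one sums, and 34 further triples.

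That proof uses 800 parameter-ideal calculations, a 7-adic analysis with 29 terminal cases, and large enumerations of cubic and quartic units. I know of no other proof even that the number of triples outside (1) is finite.

### What is proved here

**Theorem A.** *Up to exchange of coordinates, all but finitely many modular triples belong to the families (1).*

**Theorem B.** *The Nahm points of all rational symmetric positive-definite $2\times2$ matrices, modular or not, have Weil height bounded by an absolute constant. Hence there are only finitely many of each degree.*

Theorem A follows from [H2], and what is new is its short proof. To my knowledge Theorem B is new. No result of [H1] or [H2] is used.

### What is not proved here

**This paper falls short of the full theorem of [H2].** It does not show that the exceptions are exactly the split products and the 34 listed triples. It bounds the degree of the Nahm point by an unspecified constant, not by four. For those two statements, [H2] remains the only proof I know.

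### Sources of ideas

The plan of bounding the degree by showing that the Nahm point is an isolated zero of the asymptotic coefficients is from [H1]. The fourth-order pole in Lemma 4 occurs in [H2] as a computed identity. The link between denominators of such expansions and $p$-adic dilogarithms comes from [GSWZ]. Section 5 is a gap principle in the manner of Mumford. Case 1 of Section 6.3 adapts the classical argument that an isochronous polynomial potential is quadratic.

## 2. The asymptotic series

For $x\in(\mathbb C\setminus\{0,1\})^2$ put
$$X_i=\frac{x_i}{1-x_i},\qquad H=H(x)=A+\operatorname{diag}(X_1,X_2).$$
Let $b_k$ be the Bernoulli numbers, with $b_1=-\frac12$. Recall that $\mathrm{Li}_r(x_i)\in\mathbb Z[X_i]$ for $r\le0$.

When $\det H\ne0$, let $u$ be a formal centred Gaussian vector with covariance $\varepsilon H^{-1}$, and define
$$\Phi=\mathbb E\exp\Big(B\cdot u-\sum_{i=1}^2\ \sum_{\substack{k,s\ge0\\2k+s\ge3}}\frac{b_k}{k!\,s!}\,\mathrm{Li}_{2-k-s}(x_i)\,\varepsilon^{k-1}u_i^s\Big),\qquad \log\Phi=\sum_{j\ge1}\lambda_j\varepsilon^j.\tag{2}$$
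The terms with $k=0$ in the exponent add up to $-V(u)/\varepsilon$, where
$$V(u)=\sum_i\sum_{s\ge3}\mathrm{Li}_{2-s}(x_i)\frac{u_i^s}{s!},\qquad \frac{\partial V}{\partial u_i}=-\log\frac{1-x_ie^{u_i}}{1-x_i}-X_iu_i.\tag{3}$$

We use two published facts.

**(I)** [VZ, Theorem 2.3 and Corollary 3.2]. With $x$ the Nahm point, there is a real $\alpha$ such that, as $\varepsilon\to0^+$,
$$f_{A,B,c}(e^{-\varepsilon})\sim C\,e^{\alpha/\varepsilon-(c+1/12)\varepsilon}\,\Phi,\qquad C=\frac{x_1^{B_1}x_2^{B_2}}{\sqrt{(1-x_1)(1-x_2)\det H}}.$$
In [VZ] the terms with $(k,s)=(2,0)$ are written outside the expectation. If the triple is modular, then $C$ is the leading Fourier coefficient at the cusp $0$, and
$$\lambda_1=c+\tfrac1{12},\qquad \lambda_j=0\quad(j\ge2).\tag{4}$$
In particular, $A$ and $B$ determine $c$.

**(II)** A modular form for a finite-index subgroup, holomorphic on the upper half-plane, meromorphic at the cusps and with integer Fourier coefficients, is modular for a congruence subgroup [CDT, main theorem]. A congruence modular function with rational coefficients at $\infty$ has cyclotomic coefficients at every cusp [S, §6.2].

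Apply the first statement to $f_{A,B,c}$ times a power of $\Delta$, on the kernel of the multiplier. It follows that $C$ lies in a cyclotomic field for every modular triple.

### Graphs

Wick's theorem gives the standard expansion
$$\lambda_j=\sum_G\frac{w(G)}{|\operatorname{Aut}G|}.$$
The sum is over connected graphs, with loops and multiple edges allowed and automorphisms acting on half-edges. Each vertex has a label $k\ge0$ and a valence $s$, subject to
$$2k-2+s\ge1,\qquad \sum_{\text{vertices}}(2k-2+s)=2j.\tag{5}$$
The weight $w(G)$ is the sum, over all colourings of the vertices by $i\in\{1,2\}$, of the product of these factors:

- $-\frac{b_k}{k!}\mathrm{Li}_{2-k-s}(x_i)$ for each vertex, with $B_i$ added if $(k,s)=(1,1)$;
- $(H^{-1})_{ii'}$ for each edge whose ends have colours $i,i'$.

By (5), a graph has at most $3j$ edges, with equality exactly when every vertex has $(k,s)=(0,3)$. Thus $(\det H)^{3j}\lambda_j$ is a polynomial over $\mathbb Q$ in $A,B,X_1,X_2$.

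## 3. Curves on which the coefficients vanish

For holomorphic functions $z_1,z_2$ of one variable, omitting the values $0$ and $1$, write
$$\omega_i=\frac{z_i'}{z_i},\qquad \eta_i=\frac{(1-z_i)'}{1-z_i}=-\frac{z_i}{1-z_i}\,\omega_i.$$
The symbol $\wedge$ denotes the exterior product over $\mathbb C$ on the vector space of germs of functions.

**Lemma 1.** *Suppose $z_1,z_2$ are not both constant and $\omega_1\wedge\eta_1+\omega_2\wedge\eta_2=0$. Then $z_2=\iota(z_1)$, where $\iota(z)$ is one of*
$$1-z,\qquad 1/z,\qquad z/(z-1).\tag{6}$$

Of these three maps, only $1-z$ sends any point of $(0,1)$ into $(0,1)$.

*Proof.* The product $\omega_i\wedge\eta_i$ is nonzero exactly when $z_i$ is nonconstant. So both functions are nonconstant, and $(\omega_2,\eta_2)^T=M(\omega_1,\eta_1)^T$ for a constant matrix $M$ of determinant $-1$. Dividing one row by the other gives $z_2=\iota(z_1)$ for a Möbius map $\iota$.

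The forms $d\log\iota$ and $d\log(1-\iota)$ lie in the span of $d\log z$ and $d\log(1-z)$. Comparing poles shows that $\iota$ permutes $\{0,1,\infty\}$. Residues identify that span with the sum-zero vectors in $\mathbb C^3$, so $\det M$ is the sign of the permutation. Hence $\iota$ is a transposition. ∎

**Lemma 2.** *Let $p\ge5$ be prime. As a polynomial in $X_1,X_2,B$ and the entries of $H^{-1}$, the quantity $p\lambda_{p-2}$ is $p$-integral, and*
$$-p\lambda_{p-2}\equiv\sum_i\mathrm{Li}_{3-p}(x_i)+\frac12\sum_{i,i'}\mathrm{Li}_{2-p}(x_i)\,\mathrm{Li}_{2-p}(x_{i'})\,\big((H^{-1})_{ii'}\big)^p\pmod p.$$

*Proof.* Call $2k-2+s$ the *size* of a vertex. By (5), the sizes are positive and add up to $2p-4$.

The number $b_k/k!$ is $p$-integral for $k<p-1$. A vertex with $k\ge p-1$ has size at least $2p-4$, so it is the whole graph and $(k,s)=(p-1,0)$. By von Staudt–Clausen and Wilson, $pb_{p-1}/(p-1)!\equiv1$. This gives the first sum.

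The only other source of $p$ in a denominator is an automorphism of order $p$. A fixed vertex meeting a moved edge has valence at least $p$, hence size at least $p-2$.

Suppose some vertex is moved. The moved vertices have total size a positive multiple of $p$, hence exactly $p$. The fixed vertices then have total size $p-4>0$. By connectedness one of them meets a moved edge, which is impossible since $p-4<p-2$.

So all vertices are fixed, and there are $p$ edges with the same ends. They are not loops, since that would give size at least $2p-2$. Their two ends therefore use up the total size $2p-4$. Thus $G$ consists of two vertices with $k=0$ joined by $p$ edges, and $|\operatorname{Aut}G|=2\,p!$. Since $p/(2\,p!)\equiv-\frac12$, this gives the second sum. ∎

**Proposition 3.** *Fix rational $A$ and $B$. Let $\Gamma$ be an irreducible curve over $\overline{\mathbb Q}$ in the region $x_i\ne0,1$, $\det H\ne0$. Suppose that $\lambda_j=0$ on $\Gamma$ for all $j\ge2$, and that $\Gamma$ meets $(0,1)^2$. Then $x_1+x_2=1$ on $\Gamma$.*

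*Proof.* Choose a smooth algebraic point of $\Gamma$ and a rational function $t$ that is a local parameter there. Then $x_1,x_2$ are convergent series in $F[[t]]$ for some number field $F$. Form the vectors $\omega,\eta$ from them, and put
$$S=\big(H|_{t=0}\big)^{-1},\qquad \theta=H\omega=A\omega-\eta\ne0.$$
We claim that some $N\in F[[t]]^2$ satisfies
$$N'=S\theta-\omega,\qquad N\cdot\theta=0.\tag{7}$$

The first equation determines $N$ from $N(0)$. The second, taken modulo $t^r$, is then a finite linear system over $F$ for $N(0)$. A decreasing chain of nonempty affine subspaces stabilizes, so it suffices to solve this system for each $r$. For that it suffices to solve it modulo infinitely many primes of $F$.

Fix $r$. Take a prime of $F$ with residue field $\mathbb F_p$, where $p>r$ is large enough that all the finitely many coefficients involved are integral. There are infinitely many such primes.

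In $\mathbb F_p[t]/(t^{r+1})$, the $p$-th power of any element equals its constant term. Put $\ell=(\mathrm{Li}_{2-p}(x_1),\mathrm{Li}_{2-p}(x_2))$. Lemma 2 becomes
$$\sum_i\mathrm{Li}_{3-p}(x_i)+\tfrac12\,\ell\cdot S\ell=0.\tag{8}$$
Fermat's little theorem, applied to $\sum_n n^{p-1}x^n$, gives $\mathrm{Li}_{1-p}(x_i)\equiv X_i-X_i^p$. Hence, modulo $t^r$,
$$\ell'=(H-S^{-1})\,\omega,\qquad\text{so}\qquad (S\ell)'=S\theta-\omega.$$
Differentiating (8) now gives $0=\ell\cdot\omega+\ell\cdot(S\theta-\omega)=(S\ell)\cdot\theta$. So $S\ell$ solves the reduced system, and the claim follows.

Suppose that $\det(\theta,\theta')\ne0$. The equations $N\cdot\theta=0$ and $N\cdot\theta'=-(S\theta-\omega)\cdot\theta$ then show that the entries of $N$ are rational functions on $\Gamma$. But
$$d(S^{-1}N)_i=-d\log(1-x_i)-X_i(0)\,d\log x_i.$$
For a nonconstant $x_i$, the right side has a nonzero residue at a zero of $1-x_i$ on the smooth projective model of $\Gamma$. This is impossible for an exact form.

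Therefore $\theta=\varphi v$, with $v$ a constant vector and $\varphi$ a nonzero function. Now $v\cdot N=0$, and differentiating gives $v\cdot\omega=(v\cdot Sv)\varphi$. Since $A$ is symmetric,
$$\sum_i\omega_i\wedge\eta_i=\sum_i\omega_i\wedge(A\omega-\varphi v)_i=-(v\cdot\omega)\wedge\varphi=0.$$
Lemma 1 finishes the proof. ∎

## 4. Pencils of matrices and the degree bound

### 4.1 Integrating out one variable

Fix $\kappa>0$ and put $\mu=(1,\kappa)$ and $n=(\kappa,-1)$. Let $A$ vary in a pencil $A_0+a\,nn^T$. The vector $H\mu$ does not depend on $a$.

At a point $x$ with $\mu\cdot H\mu\ne0$, define $\nu$ by $\nu\cdot H\mu=0$ and $n\cdot\nu=1$. Write
$$u=\zeta\mu+\xi\nu,\qquad \sigma=\frac1{\nu\cdot H\nu},\qquad L=B\cdot\mu,\qquad \gamma=B\cdot\nu.$$
Then $\xi=n\cdot u$, and $1/\sigma-a$ is constant along the pencil. The Gaussians $\zeta$ and $\xi$ are independent, with variances $\varepsilon/(\mu\cdot H\mu)$ and $\varepsilon\sigma$.

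Taking the expectation over $\zeta$ first in (2), Laplace's method gives
$$\Phi=\mathbb E\exp\Big(\gamma\xi-\frac{W(\xi)}{\varepsilon}+R_0(\xi)+\varepsilon R_1(\xi)+\cdots\Big).\tag{9}$$
Here $W=O(\xi^3)$ and $R_0(0)=0$. The series $W,R_0,R_1,\dots$ depend on $x$, the pencil and $L$, but not on $\sigma$ or $\gamma$.

Explicitly, $W(\xi)$ is the critical value in $\zeta$ of
$$U(u)=\tfrac12(\mu\cdot H\mu)\zeta^2+V(u).$$
Let $u(\xi)$ be the critical point and put $z_i=x_ie^{u_i(\xi)}$. The terms with $k=1$ in (2) and the second derivative of $U$ in $\zeta$ give
$$\psi(\xi):=e^{\gamma\xi+R_0(\xi)}=\text{const}\cdot\frac{z_1^{B_1}z_2^{B_2}}{\sqrt{(1-z_1)(1-z_2)\,\mu\cdot H(z)\mu}}.\tag{10}$$
If $A_*$ is the member of the pencil with $1/\sigma=0$, then (3) gives
$$\nabla U=A_*u-\Big(\log\frac{1-x_ie^{u_i}}{1-x_i}\Big)_{i=1,2}.\tag{11}$$

### 4.2 The complementary case

Suppose the Nahm point of $A$ satisfies $x_1+x_2=1$. The first Nahm equation then gives $x_2=x_1^\kappa$ for a rational $\kappa>0$. The two equations together say that $A\mu=(\kappa,1)$, that is,
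$$A=A_0+a\,nn^T,\qquad A_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{12}$$

Apply Section 4.1 to this pencil at any point $x$ of the line $x_1+x_2=1$ with $x_1x_2(x_1+\kappa x_2)\ne0$. The matrix $A_0+\operatorname{diag}(X_1,X_2)$ has rank one, and
$$\mu\cdot H\mu=\frac{(x_1+\kappa x_2)^2}{x_1x_2},\qquad \nu\parallel(x_2,-x_1),\qquad \sigma=\frac1a,\qquad A_*=A_0.$$
By (11), $\nabla U$ vanishes along $z_1+z_2=1$. So $u(\xi)$ runs along this line, and
$$W=0,\qquad \xi=\kappa\log z_1-\log z_2+\text{const},\qquad \psi=\text{const}\cdot\frac{z_1^{B_1}z_2^{B_2}}{z_1+\kappa z_2}.\tag{13}$$

**Lemma 4.** *Let $A$ be as in (12), with $a\neq0$ and $\kappa\ne1$. Then $\lambda_1$ and $\lambda_2$ are not both constant on the line $x_1+x_2=1$.*

*Proof.* Let $x^*$ be the point of the line with $x_1+\kappa x_2=0$, so $x_1^*=\kappa/(\kappa-1)$. By (9) and (13),
$$\lambda_1=R_1(0)+\frac\sigma2\cdot\frac1\psi\frac{d^2\psi}{d\xi^2}\bigg|_{z=x}.$$
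At $x^*$, the function $\psi$ has a simple pole and $d\xi/dz_1=(z_1+\kappa z_2)/(z_1z_2)$ has a simple zero. So the coefficient of $\sigma$ has a pole of order exactly four at $x^*$.

For $\sigma=\kappa$ we have $A=\operatorname{diag}(\kappa,1/\kappa)$, and both $H_{ii}$ have simple zeros at $x^*$. The graphs for $\lambda_1$ have at most three edges, so for this value of $\sigma$ its pole has order at most three. Therefore $\lambda_1$ has a pole of order four whenever $\sigma\ne\kappa$.

If $\sigma=\kappa$, the six-edge graphs contribute to $\lambda_2$ a positive constant times $\sum_i\mathrm{Li}_{-1}(x_i)^4H_{ii}^{-6}$. Both terms are positive at real points near $x^*$, so their sum has a pole of order six. The other graphs give poles of order at most five. ∎

### 4.3 The degree bound

**Proposition 5.** *The Nahm points of modular triples have bounded degree.*

*Proof.* By Hilbert's basis theorem, the ideal of $\mathbb Q[A,B,X_1,X_2]$ generated by all $(\det H)^{3j}\lambda_j$ with $j\ge2$ is generated by those with $j\le J$. Here $J$ is an absolute constant. For a fixed triple, the conditions (4) are therefore equivalent, where $\det H\ne0$, to polynomial equations in $X_1,X_2$ with rational coefficients and absolutely bounded degree.

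Let $x\ne(\frac12,\frac12)$ be the Nahm point of a modular triple. If it were not an isolated solution, it would lie on an irreducible curve of solutions. By Proposition 3 this curve would be the line $x_1+x_2=1$. Then $A$ would have the form (12) with $\kappa\ne1$, contradicting Lemma 4.

So $x$ and all its Galois conjugates are isolated solutions. Bézout's inequality bounds their number. ∎

## 5. Proof of Theorem B

All implied constants in this section are absolute. Give each place $v$ of $F=\mathbb Q(x_1,x_2)$ the weight $n_v=[F_v:\mathbb Q_v]/[F:\mathbb Q]$, and let $h$ be the absolute logarithmic height. For $z\in F\setminus\{0,1\}$ put
$$P_v(z)=(-\log|z|_v,\ -\log|1-z|_v).$$

Let $\mathcal T$ be the union of the rays spanned by $r_1=(1,0)$, $r_2=(0,1)$ and $r_3=(-1,-1)$. The vector $P_v(z)$ lies on $\mathcal T$ at finite places. At infinite places, whose weights add up to one, it lies within $O(1)$ of $\mathcal T$. So we can write $P_v(z)=t_vr_{i(v)}+e_v$, with $t_v\ge0$ and $\sum n_v|e_v|=O(1)$.

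By the product formula, the three sums $\sum_{i(v)=i}n_vt_v$ agree up to $O(1)$. The third is $h(z)+O(1)$. Hence, for every positively homogeneous function $\delta$ of degree one with Lipschitz constant $\Lambda$,
$$\sum_vn_v\,\delta(P_v(z))=h(z)\sum_{i=1}^3\delta(r_i)+O(\Lambda).\tag{14}$$

Suppose $1-z$ is a rational power of $z$. Then all the $P_v(z)$ lie on one line through the origin. Taking $\delta$ to be the distance to that line gives $h(z)=O(1)$. This settles the cases $A_{12}=0$ and $x_1+x_2=1$.

In the remaining case, the Nahm equations give $P_v(x_2)=MP_v(x_1)$ at every place, where
$$M=\frac1{A_{12}}\begin{pmatrix}-A_{11}&1\\-\det A&A_{22}\end{pmatrix},\qquad \det M=-1.$$
We may assume that $h:=h(x_1)\ge h(x_2)$ and that $h$ is large.

Apply (14) to $z=x_1$ with $\delta(P)=|MP|$. The left side is $O(h)$, so $\|M\|=O(1)$. Next take $\delta(P)=\operatorname{dist}(MP,\mathcal T)$. The left side is now $O(1)$, so
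$$Mr_i=c_ir_{\pi(i)}+O(1/h),\qquad c_i\ge0.$$

Since $\det(Mr_i,Mr_{i'})=\pm1$ for $i\ne i'$, the map $\pi$ is a permutation. Since $r_1+r_2+r_3=0$, the $c_i$ agree up to $O(1/h)$. Since $\det M=-1$, they equal $1+O(1/h)$ and $\pi$ is a transposition.

The three maps (6) act on the vectors $P_v$ by the three transpositions of $r_1,r_2,r_3$. So for one of them, $y=\iota(x_1)$ satisfies
$$\sum_vn_v\,|P_v(x_2)-P_v(y)|=O(1/h)\sum_vn_v\,|P_v(x_1)|=O(1).$$
Thus $\rho=x_2/y$ and $\rho'=(1-x_2)/(1-y)$ have bounded height. They satisfy $\rho y+\rho'(1-y)=1$.

If $\rho=\rho'$, then both equal $1$ and $x_2=\iota(x_1)$. This forces $x_1+x_2=1$, a case already settled. Otherwise $y=(1-\rho')/(\rho-\rho')$ has bounded height, and hence so does $x_1$.

The last assertion of Theorem B follows from Northcott's theorem. ∎

## 6. Proof of Theorem A

By Proposition 5 and Theorem B, modular triples have only finitely many Nahm points. Fix one of them, $x$. We show that it carries only finitely many modular triples outside (1).

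### 6.1 Large shifts

Put $\Sigma=H^{-1}$ and $v=\Sigma B$. Completing the square in (2) removes the term $B\cdot u$, gives $u$ the mean $\varepsilon v$, and extracts the factor $e^{\varepsilon B\cdot\Sigma B/2}$.

So for $j\ge2$, $\lambda_j$ is a polynomial in $\Sigma$ and $v$, given by graphs with extra legs carrying $v$. Each leg contributes one power of $\varepsilon$. The degree in $v$ is therefore at most $j+1$, and the part $\lambda_j^{\rm top}$ of that degree comes from trees with all $k=0$. In particular,
$$\lambda_2^{\rm top}=-\tfrac16\sum_i\mathrm{Li}_{-1}(x_i)\,v_i^3.\tag{15}$$

**Lemma 6.** *Let $\Sigma$ be any complex symmetric matrix and let $v\ne0$. If $\lambda_j^{\rm top}(\Sigma,v)=0$ for all $j\ge2$, then $x_1+x_2=1$ and $v\parallel(x_2,-x_1)$.*

*Proof.* Define $u(t)$ and $g(t)$ near $t=0$ by $u=tv-\Sigma g$, $g=\nabla V(u)$ and $u(0)=0$. The sum over trees is the critical value in Laplace's method:
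$$\sum_{j\ge2}\lambda_j^{\rm top}\,t^{j+1}=-V(u)-\tfrac12\,g\cdot\Sigma g.$$
Each coefficient of this identity is polynomial in $\Sigma$, so it also holds for singular $\Sigma$. The derivative of the right side is $-v\cdot g$. Hence $v\cdot g=0$ identically.

For the curve $z_i=x_ie^{u_i(t)}$ we have $\omega=v-\Sigma g'$, and (3) gives $g_i'=-\eta_i-X_i\omega_i$. Therefore
$$-\sum_i\omega_i\wedge\eta_i=\sum_i\omega_i\wedge g_i'=1\wedge(v\cdot g')-\sum_{i,i'}\Sigma_{ii'}\,g_{i'}'\wedge g_i'=0.$$
Since $u'(0)=v\ne0$, Lemma 1 gives $z_1+z_2=1$. Evaluate this identity and its derivative at $t=0$. ∎

Suppose $\log x_2/\log x_1$ is irrational. Then $x$ determines $A$, and $x_1+x_2\ne1$ by Section 4.2. By Lemma 6, the algebraic set $\{v\in\mathbb C^2:\lambda_j=0\text{ for all }j\ge2\}$ has no point at infinity. It is therefore finite, as required.

From now on let $x_2=x_1^\kappa$ with $\kappa\in\mathbb Q$. After exchanging coordinates we may assume $\kappa\ge1$. All matrices with Nahm point $x$ have the same $A\mu$, so they lie in one pencil. In the notation of Section 4.1,
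$$v=\frac{L}{\mu\cdot H\mu}\,\mu+\beta\nu,\qquad \beta=\sigma\gamma.$$
The numbers $L,\beta,\sigma$ determine a modular triple.

### 6.2 Only finitely many values of $L$ occur

Suppose $|L|\to\infty$ along a sequence of modular triples. Then $|v|\to\infty$. The matrices $\Sigma$ stay bounded, because $0<\Sigma\le\operatorname{diag}(X_1,X_2)^{-1}$.

Pass to a subsequence on which $\Sigma$ and $v/|v|$ converge. All the $\lambda_j^{\rm top}$ vanish at the limit. By Lemma 6 and Section 4.2, the limiting direction is that of $\nu$, so $L=o(\beta)$.

The cubic form (15) has three distinct linear factors and vanishes at $\nu$. Its absolute value at $v$ is therefore comparable to $|L|\beta^2$. The other terms of $\lambda_2$ are $O(\beta^2)$. This contradicts $\lambda_2=0$, so $L$ is bounded.

Let $F=\mathbb Q(x_1,x_2)\subset\mathbb R$. By (I) and (II), the number
$$x_1^{2L}=C^2(1-x_1)(1-x_2)\det H$$
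lies in an abelian extension of $F$. So the real field $F(x_1^{2L})$ is Galois over $F$.

The conjugates of $x_1^{2L}$ over $F$ differ from it by roots of unity and are real. Hence they equal $\pm x_1^{2L}$, and $x_1^{4L}\in F$. These elements of $F$ have bounded height. By Northcott's theorem, $L$ takes finitely many values.

### 6.3 Fixed $L$

Completing the square in (9) shows that, for $j\ge2$, $\lambda_j$ is the coefficient of $\varepsilon^j$ in
$$\log\mathbb E_{\beta,\sigma}\exp\big(-W(\xi)/\varepsilon+R_0(\xi)+\varepsilon R_1(\xi)+\cdots\big).\tag{16}$$
Here $\mathbb E_{\beta,\sigma}$ gives $\xi$ mean $\varepsilon\beta$ and variance $\varepsilon\sigma$. So $\lambda_j$ is a polynomial in $\beta$ and $\sigma$.

Suppose that infinitely many modular triples have the given $x$ and $L$. Then these polynomials have an infinite, and hence unbounded, set of common zeros in $\mathbb C^2$.

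We use one observation about centred Gaussians. The series $\mathbb E_{0,\sigma}\chi(\xi)$, with $\sigma\ne0$, determines the even part of $\chi$. So if $\chi(0)=1$ and $\log\mathbb E_{0,\sigma}\chi$ is linear in $\varepsilon$, then
$$\chi(\xi)+\chi(-\xi)=2\cosh\rho\xi\quad\text{for some }\rho\in\mathbb C.\tag{17}$$

**Case 1: $W=w\xi^m+\cdots$, with $w\ne0$ and $m\ge3$.**

Write an unbounded sequence of common zeros as $(T^{m-1}\beta,T^{m-2}\sigma)$, where $T\to\infty$ and $(\beta,\sigma)$ tends to a nonzero limit. Replace $\xi$ by $\xi/T$ and $\varepsilon$ by $\varepsilon/T^m$ in (16), and pass to the limit coefficientwise. We find that
$$\log\mathbb E_{\beta,\sigma}\exp(-w\xi^m/\varepsilon)$$
is linear in $\varepsilon$ for some $(\beta,\sigma)\ne(0,0)$.

If $\sigma=0$, this expression is $-w\beta^m\varepsilon^{m-1}$, which is not linear. So $\sigma\ne0$, and after rescaling $\xi$ we may take $\sigma=1$.

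Undo the shift of the mean and substitute $\xi=\phi(y)=y+\cdots$, where $\phi^2+2w\phi^m=y^2$. Then $\log\mathbb E_{0,1}\big[e^{\beta\phi(y)}\phi'(y)\big]$ is linear in $\varepsilon$. By (17),
$$e^{\beta\phi(y)}\phi'(y)+e^{\beta\phi(-y)}\phi'(-y)=2\cosh\rho y.\tag{18}$$

Continue (18) to infinity along a generic line through the origin. There $\phi=O(|y|^{2/m})$ and $\phi'\to0$. The left side grows subexponentially, so $\rho=0$. The left side would tend to zero if $\beta=0$, so $\beta\ne0$. Integrating (18) gives
$$e^{\beta\phi(y)}-e^{\beta\phi(-y)}=2\beta y.\tag{19}$$

Since $\phi'(y)+\phi'(-y)\not\equiv0$, equations (18) and (19) express $e^{\beta\phi(y)}$ as an algebraic function of $y$. Thus $e^{\beta\xi}$ is an algebraic function of $\xi$, which is false. Case 1 cannot occur.

**Case 2: $W=0$.**

Now $\nabla U$ vanishes along $u(\xi)$. Differentiating (11) gives $\eta=A_*\omega$, so $\sum_i\omega_i\wedge\eta_i=0$. By Lemma 1, $x_1+x_2=1$. Hence (13) applies, and the constant in its formula for $\xi$ is zero because $x_2=x_1^\kappa$.

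Write an unbounded sequence of common zeros as $(T\beta,T\sigma)$, replace $\varepsilon$ by $\varepsilon/T$, and pass to the limit as before. Then $\log\mathbb E_{\beta,\sigma}\,e^{R_0}$ is linear in $\varepsilon$ for some $(\beta,\sigma)\ne(0,0)$.

If $\sigma\ne0$, then $\psi=e^{\gamma\xi+R_0}$ satisfies (17) with $\gamma=\beta/\sigma$. If $\sigma=0$, then $R_0$ is linear and $\psi$ satisfies (17) for any $\gamma$. In either case, the function $\psi$ in (13) satisfies (17) for some complex $B$ with $B\cdot\mu=L$.

*Suppose $\kappa>1$.* Put $z^*=\kappa/(\kappa-1)$ and $\xi_0=\kappa\log z^*-\log(z^*-1)>0$. The Schwarz–Christoffel map $\xi=\kappa\log z-\log(1-z)$ sends the upper half-plane conformally onto the slit strip
$$\{0<\operatorname{Im}\xi<\kappa\pi\}\setminus\big([\xi_0,\infty)+i\pi\big),$$
and it sends $z^*$ to the tip $\xi_0+i\pi$ of the slit.

By reflection, $\psi$ is holomorphic on the union of this domain, its mirror image and the real axis. Let $\xi$ move along the segment from $0$ to $\xi_0+i\pi$. Then $\psi(\xi)\to\infty$ by (13). But $\psi(-\xi)$ stays bounded, because $-\xi_0-i\pi$ is an interior point of the mirror image. This contradicts (17).

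*Suppose $\kappa=1$.* Then $x=(\frac12,\frac12)$, and (12) is the matrix of the families (1). We have
$$L=B_1+B_2,\qquad \gamma=\tfrac12(B_1-B_2),\qquad \psi=e^{\gamma\xi}\cosh(\xi/2)^{-L}.$$
Equation (17) becomes $\cosh\gamma\xi=\cosh(\xi/2)^L\cosh\rho\xi$. The zeros of $\cosh$ are simple, so comparing orders of vanishing at $\xi=i\pi$ gives $L\in\{0,1,-1\}$.

If $L=0$, every modular triple with this $L$ lies in the first family of (1).

If $L=\pm1$, then (16) shows that $\lambda_2$ is quadratic in $\beta$, with leading coefficient $R_0''(0)/2=-L/8\ne0$. It is even in $\beta$, by exchange of coordinates. So for each matrix, the equation $\lambda_2=0$ determines $\beta$ up to sign, and hence determines $B$ up to exchange. The second family of (1) supplies this solution for $L=-1$, and the third supplies it for $L=1$.

We have shown that only finitely many pairs $(x,L)$ occur. Each either carries finitely many modular triples or carries only triples from (1), up to exchange. Together with Section 6.1, this proves Theorem A. ∎
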